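\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Diff}{{\rm Diff}}
\newcommand{\LR}{{\rm LRiem}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\E}{{\cal E}}
\newcommand{\HH}{{\cal H}}
\newcommand{\Lie}{{\cal L}}

\begin{document}

\title{Equivariant foliations in general relativity histories theory:\\
Existence and invariance groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The diffeomorphism invariance of the constraints in histories general
relativity was derived from two assumptions: that an equivariant
metric-dependent foliation exists, and that its $3+1$ decomposition is an
invertible change of variables. We show that these assumptions are
incompatible, and we prove an invariance theorem that needs neither. Every
spacetime bounded by two compact spacelike Cauchy surfaces has a unique smooth
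time function solving a certain elliptic equation, with no energy, genericity
or smallness condition. The resulting foliation is equivariant, and it provides
global canonical coordinates on the covariant history space. The constraints
realise the Dirac algebra and are invariant under both spacetime
diffeomorphisms and the Bergmann--Komar group. Under the null convergence
condition, our estimates also solve the corresponding Dirichlet problem for the
$p$-d'Alembertian, for every $p<1$.
\end{abstract}

\section{Introduction}

This paper takes up the histories description of general relativity developed
by Savvidou \cite{SavI,SavII}. There the canonical variables are defined by a
spacelike foliation $\E(g)$ that depends on the four-metric. The main result of
\cite{SavII} is that the constraints and the action are invariant under
spacetime diffeomorphisms $f$, provided that the foliation is
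{\em equivariant},
\begin{equation}
\E(f^*g)=f^{-1}\circ\E(g). \label{equiv}
\end{equation}
No such foliation is constructed there. It is also left open whether the group
${\cal BK}(M)$ of metric-dependent diffeomorphisms \cite{BK} has a
representation that commutes with the constraints and contains the Dirac
algebra.

Our aim is to replace this conditional result by an unconditional one, and to
extend it to ${\cal BK}(M)$. For a reason given in Section 1.1, we must work
with histories of finite duration. Let $\Sigma$ be a closed connected
three-manifold and let $M=[0,1]\times\Sigma$, with boundary components
$\Sigma_0$ and $\Sigma_1$. A {\em clock} for a metric $g$ of signature
$(-+++)$ is a smooth function $\tau$ with timelike gradient on all of $M$, equal
to $0$ on $\Sigma_0$ and to $1$ on $\Sigma_1$. We write $\LR(M)$ for the open
set of smooth metrics that have a clock. Up to isometry, it includes every region
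between two disjoint spacelike Cauchy surfaces diffeomorphic to
$\Sigma$.\footnote{By \cite{BS}, the earlier and later surfaces are the zero
sets of temporal functions $t_0$ and $t_1$. Then $t_0/(t_0-t_1)$ is a clock.}
The group $\Diff(M)$ consists of the diffeomorphisms that preserve each boundary
component, and $\Diff_0(M)$ is the subgroup that fixes $\Sigma_0$ pointwise.

A clock has lapse $N=(-g(\nabla\tau,\nabla\tau))^{-1/2}$ and unit normal
$n=-N\nabla\tau$. We select one by the equation
\begin{equation}
\nabla_\mu\big(\rho(N)\,n^\mu\big)=0. \label{main}
\end{equation}
Our results are the following.

\begin{itemize}
\item[(I)] {\em Exactly one clock solves Eq.~(\ref{main}) in each of these
cases:}

(a) {\em $\rho=N^2e^{-1/N}$, and $g\in\LR(M)$ is arbitrary;}

(b) {\em $\rho=N^{1-p}$ with $p<1$, and $g\in\LR(M)$ satisfies
$\Ric(\zeta,\zeta)\ge0$ for all null vectors $\zeta$.}

\item[(II)] {\em Case (a) defines a foliation $\E(g)$, smooth in $g$, that
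satisfies Eq.~(\ref{equiv}) for $f\in\Diff_0(M)$, and up to a time-independent
relabelling of $\Sigma$ for all $f\in\Diff(M)$. It yields a diffeomorphism
\begin{equation}
\LR(M)\simeq\Diff_0(M)\times{\cal R}\times{\cal V}, \label{split}
\end{equation}
where ${\cal R}$ is the space of all smooth paths of Riemannian metrics on
$\Sigma$, and ${\cal V}$ is the space of positive densities on $\Sigma$. This
map lifts to global canonical coordinates on $T^*\LR(M)$.}

\item[(III)] {\em In these coordinates $T^*\LR(M)$ carries a first-class system
of constraints that contains the Dirac algebra. The constraint surface, and the
action on it, are invariant under both $\Diff(M)$ and ${\cal BK}(M)$. The
classical histories correspond one-to-one to the vacuum metrics in $\LR(M)$.}
\end{itemize}
We also show that, for an equivariant foliation, no representation of
${\cal BK}(M)$ can send the normal deformations to the super-Hamiltonian.

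On the canonical side, the closest earlier work obtains a representation of
$\Diff(M)$ by enlarging the phase space. Isham and Kucha\v r \cite{IK} add
embedding variables and impose Gaussian coordinate conditions, which in general
hold only near a hypersurface. Kouletsis and Kucha\v r \cite{KK} and Kouletsis
\cite{Kou} add the foliation as an independent field. We take from \cite{Kou}
the idea that the momenta of the foliation should be constraints. Here, however,
nothing is added to $T^*\LR(M)$: the foliation is part of the metric. A lapse
that is a function of the spatial volume element, as ours will be, appears in
generalised unimodular gravity \cite{GUMG}.

On the geometric side, constant mean curvature surfaces need not exist
\cite{Bar88}. Time functions adapted to the symmetries of one given metric are
constructed in \cite{Mul,GZ}. Van den Beld-Serrano \cite{vdB} obtains a unique
and stable time function from a higher-order variational problem, given an
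auxiliary timelike vector field. These constructions do not express the lapse
through the three-metric, which is what we use to obtain Eq.~(\ref{split}).

In case (b), Eq.~(\ref{main}) is the $p$-d'Alembert equation of
\cite{MS,octet,quintet}. The operators with general $\rho$ are due to Ohanyan
and S\'alamo Candal; see \cite{Oh}. Braun \cite{Br} has proved local existence
for the $p$-d'Alembertian, and existence results of De Philippis et al.\ on
domains in Minkowski spacetime are reported in \cite{Oh,Br}. Solvability between
two Cauchy surfaces is stated as an expectation by Ohanyan \cite{Oh}, who works
under the strong energy condition. Result (I)(b) proves it, in four dimensions,
under a weaker condition. Result (I)(a) needs no curvature condition at all.
This is essential for us, because histories need not satisfy any field equation.

\subsection{The spacetime and canonical descriptions for an equivariant
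foliation}

The covariant history space $\Pi^{cov}=T^*\LR(M)$ consists of pairs
$(g_{\mu\nu},\pi^{\mu\nu})$, where $\pi$ is a smooth symmetric tensor density.
Its symplectic form and its diffeomorphism generators are \cite{SavI}
\begin{equation}
\Omega=\delta\Theta,\qquad
\Theta=\int_M\pi^{\mu\nu}\delta g_{\mu\nu},\qquad
V_W=\int_M\pi^{\mu\nu}\Lie_Wg_{\mu\nu},
\end{equation}
where $W$ is tangent to the boundary. In \cite{SavI,SavII} spacetime is
$\mathbb R\times\Sigma$. The metric $\E(g)^*g$ is split into
$(h_{ij},N,N^i)$, and the symplectic form is rewritten as
\begin{equation}
\Omega=\int dt\,d^3x\,\big(\delta\tilde\pi^{ij}\wedge\delta h_{ij}
+\delta\tilde p\wedge\delta N+\delta\tilde p_i\wedge\delta N^i\big),
\label{old}
\end{equation}
on the assumption that the Jacobian of $g\mapsto(h_{ij},N,N^i)$ is invertible.
There are two obstructions to combining this with Eq.~(\ref{equiv}).

First, Eq.~(\ref{equiv}) forces every isometry of $g$ to be the identity. A
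metric on $\mathbb R\times\Sigma$ with a spacelike foliation can be changed,
outside any given compact set, so that $(h_{ij},N,N^i)$ become periodic in $t$.
Hence no equivariant foliation exists on any non-empty open set of such metrics,
in the compact-open $C^\infty$ topology. Allowing a relabelling of $\Sigma$ does
not help, since the isometry moves the leaves. Boundary or asymptotic conditions
are therefore needed.

Second, Eq.~(\ref{equiv}) gives $\E(f^*g)^*f^*g=\E(g)^*g$. Thus $h_{ij}$, $N$
and $N^i$ do not vary along $(\delta g,\delta\pi)=(\Lie_Wg,0)$, nor along any
vector $(0,\delta\pi)$. The right-hand side of Eq.~(\ref{old}) vanishes on this
pair of vectors, while $\Omega$ gives
$\pm\int\delta\pi^{\mu\nu}\Lie_Wg_{\mu\nu}$. Hence {\em Eq.~(\ref{old}) fails
for every equivariant foliation}, and the canonical variables have to be found
anew.

The paper is organised as follows. In Section 2 we solve Eq.~(\ref{main}) and
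construct the foliation. In Section 3 we find the canonical variables and relate
the three invariance groups. Section 4 treats the reduced state space and the
equations of motion. We end with remarks on quantisation.

\section{Construction of an equivariant foliation}

Equation (\ref{main}) is elliptic as long as $\nabla\tau$ is timelike. The main
task is to keep $\nabla\tau$ in a compact subset of the open light cone. We do
so by applying the maximum principle to suitable auxiliary functions, as Bartnik
did for maximal surfaces \cite{Bar84}.

\subsection{The equation for the time function}

Put $u=\log N$, $q=d\log\rho/du$ and $q'=dq/du$. Then $q=2+e^{-u}$ in case (a),
and $q=1-p$ in case (b). These functions and their convex combinations satisfy
\begin{equation}
q\ge q_0>0,\qquad -q\le q'\le0 \label{qcond}
\end{equation}
for a constant $q_0$.

Let $e_i$ be an orthonormal frame on a level set of $\tau$, let $D$ be the
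induced derivative, and define
\[
\xi=-\nabla\tau=n/N,\qquad Ke_i=\nabla_{e_i}n,\qquad a=Du,\qquad\beta=n(u).
\]
The symmetry of $\nabla_\mu\xi_\nu$ gives $\nabla_nn=a$, so that
\begin{equation}
N\nabla_{e_i}\xi=Ke_i-a_in,\qquad N\nabla_n\xi=a-\beta n. \label{dxi}
\end{equation}
We introduce the positive definite tensor
\[
A^{\mu\nu}=g^{\mu\nu}+(1+q)n^\mu n^\nu=\sum_ie_i^\mu e_i^\nu+q\,n^\mu n^\nu,
\]
and denote its norm on covectors by $|\cdot|_A$. Equation (\ref{main}) takes the
equivalent forms
\begin{equation}
{\rm tr}K+q\beta=0,\qquad A^{\mu\nu}\nabla_\mu\nabla_\nu\tau=0. \label{ell}
\end{equation}
In particular $q|\beta|\le\sqrt3\,|K|$.

\paragraph*{Uniqueness.}
Under a variation of $\tau$ we have $\delta N=-N^2n(\delta\tau)$, and therefore
$\delta(\rho n^\mu)=-N\rho A^{\mu\nu}\partial_\nu\delta\tau$. Let $\tau$ and
$\tau+\varphi$ be two solutions. The functions $\tau+r\varphi$, $0\le r\le1$,
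are clocks, because the time cone is convex. We subtract the two equations,
multiply by $\varphi$ and integrate by parts, obtaining
\[
\int_0^1dr\int_MN_r\,\rho(N_r)\,|d\varphi|^2_{A_r}\,d{\rm vol}_g=0.
\]
Hence $\varphi$ is constant, and it vanishes on the boundary.

\paragraph*{Three identities.}
Given a solution, we define the linear elliptic operator
\[
P=A^{\mu\nu}\nabla_\mu\nabla_\nu+b^\mu\nabla_\mu,\qquad
b=q'\beta\,n+2(1+q)a.
\]
From Eq.~(\ref{dxi}),
\[
N(\nabla_\lambda A^{\mu\nu})\nabla_\mu\xi_\nu
=q'\beta\nabla_\lambda u+2(1+q)\,g(a,\nabla_\lambda n)
=Nb^\mu\nabla_\mu\xi_\lambda.
\]
We differentiate $A^{\mu\nu}\nabla_\mu\xi_\nu=0$ and commute the derivatives.
The curvature term is $A^{\mu\nu}R_{\mu\lambda\nu\sigma}\xi^\sigma$. Its part
proportional to $1+q$ vanishes, because $\xi$ is parallel to $n$. Thus
\begin{equation}
P\xi_\lambda=R_{\lambda\sigma}\xi^\sigma. \label{Pxi}
\end{equation}
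Since $u=-\frac12\log(-g(\xi,\xi))$, we have
\[
Pu=2|du|_A^2+N^2A^{\mu\nu}g(\nabla_\mu\xi,\nabla_\nu\xi)+N^2g(\xi,P\xi),
\]
where $|du|_A^2=|a|^2+q\beta^2$. Equations (\ref{dxi}) and (\ref{Pxi}) now give
\begin{equation}
Pu=B+\Ric(n,n),\qquad B:=|K|^2+(1+q)|a|^2+q\beta^2. \label{Pu}
\end{equation}
For constant $q$ this is a form of the Bochner identity of \cite{quintet}.
Finally, Eq.~(\ref{ell}) gives
\begin{equation}
P\tau=q'\beta/N,\qquad\mbox{while}\quad |d\tau|_A^2=q/N^2. \label{Ptau}
\end{equation}

\subsection{A priori estimates}

We fix a reference clock $s$, with unit normal $\nu$, and let $|\cdot|_*$ be the
norm of the Riemannian metric $g+2\nu\otimes\nu$. The positive constants $c$ and
$C$, and those implied by $O(\cdot)$, may change from line to line. They never
depend on $\tau$. They are uniform when $g$ ranges over a smooth compact family
with common clock $s$, and when $q$ ranges over the convex combinations above.

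The tilt of the foliation is measured by $v=n(s)$. We have $v\ge c$, the norm
$|n|_*$ is comparable to $v$, and $|e_i|_*\le Cv$. Since $\nabla s$ is timelike,
the vector $\sigma=Ds/v$ satisfies
\begin{equation}
|\sigma|<1,\qquad|\sigma|^2=1+O(v^{-2}). \label{sigma}
\end{equation}
Let $\psi=\xi(s)=v/N$ and $w=\log\psi$. By Eq.~(\ref{dxi}),
\begin{equation}
|e_i(w)|\le|Ke_i|+|a_i|+Cv,\qquad|n(w)|\le|a|+|\beta|+Cv, \label{dw}
\end{equation}
so that $|dw|_A^2\le3B+Cqv^2$. By Eq.~(\ref{Pxi}),
\[
P\psi=\Ric(\xi,\nabla s)
+2A^{\mu\nu}\nabla_\mu\xi^\lambda\,\nabla_\nu\nabla_\lambda s
+\xi^\lambda A^{\mu\nu}\nabla_\mu\nabla_\nu\nabla_\lambda s
+b^\mu\xi^\lambda\nabla_\mu\nabla_\lambda s.
\]
Estimating each term in the frame $(n,e_i)$, we find
\begin{equation}
|P\psi/\psi|\le C\big(v\sqrt{qB}+qv^2\big),\qquad Pw\ge-4B-Cqv^2. \label{Pw}
\end{equation}

\paragraph*{The boundary.}
Let $\theta_\lambda=(e^{\lambda s}-1)/(e^\lambda-1)$. At a critical point of
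$\theta_\lambda-\tau$ we have $n=\nu$, and
\[
A^{\mu\nu}\nabla_\mu\nabla_\nu(\theta_\lambda-\tau)
=\frac{d\theta_\lambda}{ds}\,\big(\lambda q\,\nu(s)^2+O(q)\big).
\]
This has the sign of $\lambda$ when $|\lambda|$ is large. Hence
$\theta_\lambda\le\tau\le\theta_{-\lambda}$ for a fixed large $\lambda$. The
three functions agree on $\partial M$, so there $\nu(\tau)$ lies between two
positive constants. Since $n=\nu$ on the boundary,
\begin{equation}
c\le N\le C,\qquad v\le C\qquad\mbox{on }\partial M. \label{bdry}
\end{equation}

\paragraph*{A joint bound on lapse and tilt.}
In this step we assume case (a), so that $q\ge2$. Then
\[
B\ge(1+q)|a|^2+\big(q+\tfrac13q^2\big)\beta^2
\ge(1+q)\big(|a|^2+\tfrac{10}9\beta^2\big),
\]
which implies
\begin{equation}
2(1+q)|a||\beta|\le\tfrac{19}{20}B. \label{gap}
\end{equation}
Let $\epsilon=1/500$ and $\lambda\ge1$, and suppose that
$z=u+\epsilon w+\lambda s$ has an interior maximum. In this step the constants
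do not depend on $\lambda$ until it is fixed. At the maximum $n(z)=0$, so
\begin{equation}
\lambda v=-\beta+\eta,\qquad|\eta|\le\epsilon(|a|+|\beta|+Cv). \label{crit}
\end{equation}
We use Eqs.~(\ref{qcond}), (\ref{sigma}) and (\ref{gap}), together with
$q(|a|+|\beta|)^2\le2B$, to obtain
\begin{align*}
\lambda\,b(s)&=\big(q'\beta+2(1+q)g(\sigma,a)\big)(-\beta+\eta)\\
&\ge-\tfrac{19}{20}B-3q(|a|+|\beta|)|\eta|
\ \ge\ -\big(\tfrac{19}{20}+7\epsilon\big)B-Cqv^2.
\end{align*}
Also $Ps=b(s)+O(qv^2)$. Equations (\ref{Pu}) and (\ref{Pw}) therefore give
\[
0\ge Pz\ge\big(\tfrac1{20}-11\epsilon\big)B-C\lambda qv^2,
\]
so $B\le C\lambda qv^2$. On the other hand, Eq.~(\ref{crit}) gives
$q\lambda^2v^2\le C(B+qv^2)$. Thus $\lambda^2\le C\lambda$, which is false for
large $\lambda$. Fixing such a $\lambda$, we see that $z$ attains its maximum on
the boundary. By Eq.~(\ref{bdry}),
\begin{equation}
v\,N^{499}\le C\qquad\mbox{in case (a).} \label{joint}
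\end{equation}
In particular $N\le C$, and the tilt can be large only where $q$ is large.

\paragraph*{The tilt.}
The error $qv^2$ in Eq.~(\ref{Pw}) is too large for this step. We remove it by
measuring the tilt with a function built from the geodesic flow.

Along a future-directed causal geodesic, $\dot s$ is comparable to the
$*$-norm of the tangent, and $|\ddot s|\le C\dot s^2$. Hence $\log\dot s$ varies
by a bounded amount across $M$. The geodesic with initial vector $\zeta$ at $x$
therefore meets $\Sigma_0$ and $\Sigma_1$, at finite affine parameters
$-\ell_-$ and $\ell_+$. It meets them transversally, so $\ell_\pm(x,\zeta)$ are
smooth on the set of non-zero future causal vectors, null vectors included. They
are homogeneous of degree $-1$ in $\zeta$. We define
\begin{equation}
J(x,\zeta)=\frac1\ell\Big(1+\frac{\ell_-\ell_+}{\ell^2}\Big)^{-1/31},
\qquad\ell=\ell_-+\ell_+ .
\end{equation}
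Let $\nabla J$ and $\partial J$ denote the horizontal and the fibre derivatives,
which commute. The function $J$ is positive and homogeneous of degree one. By
compactness, at $\zeta=n$,
\begin{equation}
cv\le J\le Cv,\qquad|\nabla^m\partial^kJ|_*\le CJv^{-k}\quad(m+k\le2).
\label{Jb}
\end{equation}
At the same point Euler's relations read $\partial J(n)=J$,
$\nabla\partial J(n)=\nabla J$ and $\partial^2J(n,\cdot)=0$.

Let $G=\zeta^\mu\nabla_\mu$ be the generator of the geodesic flow. Since
$G\ell_\mp=\pm1$, we have $G^2(J^{-31})=-2\ell^{29}$. In terms of $y=GJ/J$ and
$y_2=G^2J/J$, evaluated at $\zeta=n$, this says
\begin{equation}
y_2-32y^2=\frac2{31(\ell^2+\ell_-\ell_+)}\ge cv^2. \label{convex}
\end{equation}

Now put $j(x)=J(x,\xi(x))$. The chain rule gives
\begin{align*}
Pj={}&A^{\mu\nu}\big[\partial^2J(\nabla_\mu\xi,\nabla_\nu\xi)
+2\nabla_\mu\partial J(\nabla_\nu\xi)+\nabla_\mu\nabla_\nu J\big]\\
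&+\nabla_bJ+\partial J(P\xi).
\end{align*}
By homogeneity, $Pj/j$ may be computed at $\zeta=n$, with $N\nabla\xi$ and
$NP\xi$ in place of $\nabla\xi$ and $P\xi$.

Any vector $X$ orthogonal to $n$ splits as $X=g(\sigma,X)\,n+X'$. Here
$X'(s)=0$, and so $|X'|_*^2=|X|^2-g(\sigma,X)^2\le|X|^2$. We apply this
splitting to $e_i$, $Ke_i$ and $a$, and write $\alpha=g(\sigma,a)$. By
Eqs.~(\ref{dxi}), (\ref{sigma}), (\ref{Jb}) and Euler's relations, the
contributions to $Pj/j$ are
\begin{align*}
\textstyle\sum_ie_i^\mu e_i^\nu:&\quad
y_2+2\big(K(\sigma,\sigma)-\alpha\big)y+O\big(|K|^2v^{-2}+|K|+|a|+v\big),\\
q\,n^\mu n^\nu:&\quad
q\big[y_2+2(\alpha-\beta)y+O\big(|a|^2v^{-2}+|a|\big)\big],\\
\nabla_bJ:&\quad q'\beta y+2(1+q)\alpha y+O(q|a|),\\
\partial J(P\xi):&\quad O(1).
\end{align*}
With $B_0=|K|^2+q|a|^2$, their sum is
\begin{align}
Pj/j={}&(1+q)y_2+\big[2K(\sigma,\sigma)-(2q-q')\beta\big]y+4q\alpha y
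\nonumber\\
&+O\big(B_0v^{-2}+\sqrt{qB_0}+v\big). \label{Pj}
\end{align}
The square bracket has modulus at most $(2+3\sqrt3)|K|\le8|K|$. The two terms
linear in $y$ are therefore together at least $-\frac12B_0-(32+8q)y^2$.

Consider $z=\log J(x,n)=\log j+u$, which differs from $\log v$ by a bounded
amount. At an interior maximum $d\log j=-du$. Equations (\ref{Pu}),
(\ref{convex}) and (\ref{Pj}) then give
\begin{align*}
0\ge Pz&=Pj/j+B_0+\Ric(n,n)\\
&\ge\tfrac12B_0+c(1+q)v^2+\Ric(n,n)-C\big(B_0v^{-2}+\sqrt{qB_0}+v\big).
\end{align*}
When $v$ is large, the last term is absorbed by the first two. Hence at the
maximum either $v\le C$, or
\begin{equation}
\Ric(n,n)\le-c(1+q)v^2. \label{alt}
\end{equation}

Suppose that Eq.~(\ref{alt}) holds. In case (a) we use $\Ric(n,n)\ge-Cv^2$. It
follows that $q\le C$, so $N\ge c$, and Eq.~(\ref{joint}) gives $v\le C$ at this
point. Under the null convergence condition, we note instead that $n$ is the sum
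of a null vector of size $O(v)$ and a vector of size $O(1/v)$. Then
$\Ric(n,n)\ge-C$, and again $v\le C$. Together with Eq.~(\ref{bdry}), this
bounds $z$ from above. In both cases
\begin{equation}
v\le C\qquad\mbox{on }M. \label{tilt}
\end{equation}

\paragraph*{The lower bound on the lapse.}
We take $z=w+\frac12u+\delta\tau^2$, with $\delta=1/28$.\footnote{The use of
$\tau^2$, and the exponential factor in $\rho$, were suggested by Lions'
gradient estimate for mean field planning problems; see \cite{Por}.} At an
interior maximum $dw=-\frac12du-2\delta\tau\,d\tau$. Since $0\le\tau\le1$,
\[
|dw|_A^2=\tfrac14|a|^2+q\big(\tfrac12\beta+2\delta\tau/N\big)^2
\le\tfrac13B+16\delta^2q/N^2.
\]
By Eq.~(\ref{Ptau}),
$\delta P(\tau^2)\ge(2\delta-12\delta^2)q/N^2-\frac1{12}B$. Using
Eqs.~(\ref{Pu}), (\ref{Pw}) and (\ref{tilt}), we obtain
\[
0\ge Pz\ge\tfrac1{12}B+\delta q/N^2-C\big(\sqrt{qB}+q\big)
\ge q\big(\delta/N^2-C\big).
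\]
So $N\ge c$ at the maximum, as is also true if the maximum lies on the boundary.
Since $z+\frac12u$ is bounded, $N\ge c$ on $M$.

\paragraph*{The upper bound on the lapse.}
In case (a) this is contained in Eq.~(\ref{joint}). In the other cases, $q$ is
now bounded and $A$ is uniformly elliptic. Equation (\ref{Pu}) gives
$A^{\mu\nu}\nabla_\mu\nabla_\nu u\ge-(1+q)|a|^2-C$. For a fixed
$\lambda\ge1+\sup q$ it follows that
\[
A^{\mu\nu}\nabla_\mu\nabla_\nu N^\lambda\ge-CN^\lambda.
\]
The local maximum principle bounds a subsolution of a uniformly elliptic
equation with bounded coefficients by the $L^r$ norm of its positive part and by
the source term, for any $r>0$. It holds in the interior, and up to a boundary on
which the subsolution is non-positive \cite[Theorems 9.20 and 9.26]{GT}. We apply
it in finitely many charts to $N^\lambda-\max_{\partial M}N^\lambda$, and find
$\sup N^\lambda\le C(1+\|N^\lambda\|_{L^r})$. For $r=q_0/\lambda$ the right-hand
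side is bounded, because Eqs.~(\ref{main}) and (\ref{bdry}) give
\[
c\int_MN^{q_0}\le\int_M\rho\,n(s)=\int_M\nabla_\mu(s\rho n^\mu)
=\int_{\Sigma_1}\rho\le C.
\]

\subsection{Existence and the equivariance condition}

We use the method of continuity. The normal flow of $s$ puts the metric in the
form $g=-N_s^2ds^2+h_s$. In case (a) we consider the metrics
$g_r=(1-r)(-ds^2+h_0)+rg$, for $0\le r\le1$. All of them have $s$ as a clock,
and $\tau=s$ is a solution for $r=0$.

The linearisation of Eq.~(\ref{ell}) is elliptic and has no zeroth-order term.
With Dirichlet conditions it is an isomorphism from $C^{2,\vartheta}$ to
$C^{0,\vartheta}$, for $0<\vartheta<1$. By the implicit function theorem, the
set of $r$ for which a solution exists is open. The solutions are smooth up to
the boundary, by Schauder theory.

By Section 2.2, $d\tau$ stays in a fixed compact set of timelike covectors,
where the coefficients of Eq.~(\ref{ell}) are smooth and uniformly elliptic. For
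such an equation with smooth boundary data, a $C^1$ bound implies a global
H\"older bound on the gradient \cite[Theorem 13.7]{GT}. The Schauder estimates
then bound all derivatives. The set of $r$ is therefore also closed, and case
(a) is solved.

In case (b) we keep $g$ fixed and deform the equation, taking
$q_r=(1-r)(2+e^{-u})+r(1-p)$. The solution for $r=0$ has just been found, and
the same argument applies. We conclude that {\em Eq.~(\ref{main}) has exactly
one solution in each of the cases (a) and (b)}. This is result (I).

From now on $\rho=N^2e^{-1/N}$, and $\tau_g$ denotes the solution. The implicit
function theorem applies in every space $C^{k,\vartheta}$, $k\ge2$. Together
with uniqueness, it shows that $g\mapsto\tau_g$ is smooth. Uniqueness also gives
$\tau_{f^*g}=\tau_g\circ f$ for all $f\in\Diff(M)$.

The vector field $Nn$ satisfies $Nn(\tau_g)=1$. Let $\E(g)(t,x)$ be the point
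reached along it from $(0,x)$ after time $t$. Then $\E(g)$ is a diffeomorphism
from $[0,1]\times\Sigma$ to $M$, with spacelike leaves, and it depends smoothly
on $g$. Writing $f_0=f|_{\Sigma_0}$ and $\hat f(t,x)=(t,f_0(x))$, we have
\begin{equation}
\E(f^*g)=f^{-1}\circ\E(g)\circ\hat f. \label{equiv2}
\end{equation}
Indeed, both sides are flows of $f^*(Nn)$, and they agree at $t=0$. Thus
{\em the foliation $\E$ is equivariant on the whole of $\LR(M)$}. The factor
$\hat f$ is absent for $f\in\Diff_0(M)$. It cannot be dropped in general,
because some metrics have isometries.

\section{Invariance groups}

We first find the variables that replace those of Eq.~(\ref{old}). We then
define the constraints, and study how $\Diff(M)$ and ${\cal BK}(M)$ act on them.

\subsection{The canonical description}

By construction the shift vanishes, so
\begin{equation}
\gamma:=\E(g)^*g=-N^2dt^2+h_{ij}(t,x)\,dx^idx^j.
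\end{equation}
Equation (\ref{main}) becomes $\partial_t(\rho\sqrt h)=0$. Hence
$\mu:=\rho\sqrt h$ is an element of ${\cal V}$. Since $\rho$ is a diffeomorphism
of $(0,\infty)$, the lapse is
\begin{equation}
N=\rho^{-1}\big(\mu/\sqrt h\big). \label{lapse}
\end{equation}
We set $F=\E(g)^{-1}\in\Diff_0(M)$.

Conversely, take any $(F,h,\mu)$, define $\gamma$ by Eq.~(\ref{lapse}), and let
$g=F^*\gamma$. Then $t\circ F$ solves Eq.~(\ref{main}) for $g$. By uniqueness,
the construction returns the same triple. Both maps are smooth, which proves
Eq.~(\ref{split}).

\paragraph*{The momenta.}
Since $F$ depends non-locally on $g$, it must be checked that smooth momenta
correspond bijectively in the two descriptions. For metrics near $\gamma$, with
the function $t$ held fixed, consider the vector density
$I^\mu=\rho\sqrt h\,(1,-N^i)$. A variation $k_{\mu\nu}$ of $\gamma$ produces
\[
\delta I^0=\mu\big(q\,\delta N/N+\tfrac12h^{ij}\delta h_{ij}\big),\qquad
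\delta I^i=-\mu\,\delta N^i.
\]
Thus $(\delta h_{ij},\delta I^0,\delta N^i)$ are pointwise linear coordinates
for $k$. It follows that there are unique smooth fields $\tilde\pi^{ij}$, $\chi$
and $m_i$, with $\chi|_{t=0}=0$, such that for all $k$
\begin{equation}
(\E^*\pi)^{\mu\nu}k_{\mu\nu}=\tilde\pi^{ij}\delta h_{ij}
+\dot\chi\,\delta I^0+\partial_i\chi\,\delta I^i+m_i\,\delta N^i.
\label{dec}
\end{equation}
These three fields may be chosen freely.

Varying $g=F^*\gamma$ gives $\E^*\delta g=\delta\gamma+\Lie_Z\gamma$, where
$Z=\delta F\circ F^{-1}$. The vector field $Z$ vanishes at $t=0$, and $Z^0=0$ at
$t=1$. For $k=\delta\gamma$ we have $\delta I^0=\delta\mu$ and $\delta N^i=0$.
For $k=\Lie_Z\gamma$ we have
\begin{align*}
\delta h_{ij}&=Z^0\dot h_{ij}+2D_{(i}Z_{j)},&
\delta N^i&=\dot Z^i-N^2h^{ij}\partial_jZ^0,\\
\delta N&=\partial_t(NZ^0)+Z^i\partial_iN,&
\delta I^0&=q\mu\dot Z^0+\partial_i(\mu Z^i).
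\end{align*}
We substitute into Eq.~(\ref{dec}) and integrate by parts. The terms containing
both $\chi$ and $Z^i$ combine to $-\partial_t(\mu Z^i\partial_i\chi)$. The result
is
\begin{equation}
\Theta=\int dt\,d^3x\;\tilde\pi^{ij}\delta h_{ij}
+\int_\Sigma\varpi\,\delta\mu+\Phi(Z), \label{Theta}
\end{equation}
where
\[
\Phi(Z)=\int dt\,d^3x\,\big(\Phi_0Z^0+\Phi_iZ^i\big)
+\int_\Sigma\phi_i\,Z^i|_{t=1}
\]
and
\begin{align}
\varpi&=\chi|_{t=1},\qquad\phi_i=m_i|_{t=1}-\mu\,\partial_i\varpi,
\label{m1}\\
\Phi_i&=-\dot m_i-2D_j\tilde\pi^j{}_i, \label{m2}\\
\Phi_0&=\tilde\pi^{ij}\dot h_{ij}+\partial_i(N^2h^{ij}m_j)
-\partial_t(q\mu\dot\chi)-\partial_i(\mu N^2h^{ij}\partial_j\chi). \label{m3}
\end{align}

Now let arbitrary smooth $(\tilde\pi^{ij},\varpi,\Phi_0,\Phi_i,\phi_i)$ be
given. Equations (\ref{m1}) and (\ref{m2}) determine $m_i$ by integration in
$t$. Equation (\ref{m3}) is then a linear elliptic equation for $\chi$ with no
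zeroth-order term, and with Dirichlet data $0$ and $\varpi$. It has a unique
smooth solution, which depends smoothly on all the data. So the change of
momenta is invertible.

We conclude that {\em the history space is globally symplectomorphic to a
product},
\begin{equation}
\Pi^{cov}\simeq T^*\Diff_0(M)\times T^*{\cal R}\times T^*{\cal V}.
\label{prod}
\end{equation}
Here the covectors on $\Diff_0(M)$ are the smooth triples
$(\Phi_0,\Phi_i,\phi_i)$, and $T^*{\cal R}$ is the space of all smooth paths
$(h_{ij},\tilde\pi^{ij})$ in the ADM phase space. This completes result (II).

\subsection{The constraints and the spacetime diffeomorphisms}

On the factor $T^*{\cal R}$ we have the usual super-Hamiltonian and
super-momentum,
\begin{align*}
\HH_\perp&=\kappa^2h^{-1/2}\big(\tilde\pi^{ij}\tilde\pi_{ij}
-\tfrac12(\tilde\pi^i{}_i)^2\big)-\kappa^{-2}h^{1/2}R(h),\\
\HH_i&=-2D_j\tilde\pi^j{}_i.
\end{align*}
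We smear them with a function $L$ and a vector field $\vec L$ on spacetime, and
we smear $\varpi$ with a density $\omega$ on $\Sigma$:
\[
\HH_\perp[L]=\int(L\circ\E)\,\HH_\perp,\qquad
\HH[\vec L]=\int(F_*\vec L)^i\,\HH_i,\qquad
\varpi[\omega]=\int_\Sigma\varpi\,\omega.
\]
In Eq.~(\ref{Theta}) the variables $F$ and $\mu$ have taken the place of the
lapse and the shift. Their momenta accordingly take the place of the primary
constraints of \cite{SavII}. The constraint surface is
\begin{equation}
{\cal C}=\{\Phi=0,\ \varpi=0,\ \HH_\perp=0,\ \HH_i=0\}.
\end{equation}

By Eq.~(\ref{Theta}), $h$ and $\tilde\pi$ have canonical history brackets. The
smearing functions in the integrals depend only on $F$, which commutes with
itself, with $h$ and with $\tilde\pi$. The standard brackets \cite{Tei} therefore
hold at each $t$:
\begin{align}
\{\HH[\vec L_1],\HH[\vec L_2]\}&=
\int\big(L_1^j\partial_jL_2^i-L_2^j\partial_jL_1^i\big)\HH_i,\nonumber\\
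\{\HH[\vec L],\HH_\perp[L]\}&=\int L^i\partial_iL\;\HH_\perp,\label{Dirac}\\
\{\HH_\perp[L_1],\HH_\perp[L_2]\}&=
\int h^{ij}\big(L_1\partial_jL_2-L_2\partial_jL_1\big)\HH_i.\nonumber
\end{align}
On the right, the smearing functions are written in the coordinates $(t,x)$. The
functions $\varpi[\omega]$ commute with these constraints and with each other.

Consider next the transformation $(g,\pi)\mapsto(f^*g,f^*\pi)$. By
Eq.~(\ref{equiv2}), it pulls back $\gamma$ and $\E^*\pi$ by $\hat f$. The
decomposition (\ref{dec}) is covariant under $\hat f$. Hence
\begin{equation}
F\mapsto\hat f^{-1}\circ F\circ f,\qquad
(h,\tilde\pi,\mu,\varpi)\mapsto f_0^*(h,\tilde\pi,\mu,\varpi). \label{act}
\end{equation}
We evaluate $\Theta$ on the infinitesimal form of this transformation. With
$W_0=W|_{\Sigma_0}$, extended independently of $t$, we find
\begin{equation}
V_W=\Phi(F_*W-W_0)+\int dt\,d^3x\,W_0^i\HH_i+\varpi[\Lie_{W_0}\mu]. \label{VW}
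\end{equation}
Thus every $V_W$ vanishes on ${\cal C}$. Moreover, the constraint $\Phi=0$ is
equivalent to $V_W=0$ for all $W$ with $W_0=0$.

Equation (\ref{act}) also shows that $f$ replaces the smearing fields $L$,
$\vec L$ and $\omega$ by $f_*L$, $f_*\vec L$ and $(f_0)_*\omega$. Differentiating,
and adding the known bracket of the $V_W$, we have
\begin{align}
\{V_W,\HH_\perp[L]\}&=\HH_\perp[\Lie_WL],&
\{V_W,\HH[\vec L]\}&=\HH[\Lie_W\vec L],\nonumber\\
\{V_W,\varpi[\omega]\}&=\varpi[\Lie_{W_0}\omega],&
\{V_W,V_{W'}\}&=V_{[W,W']}. \label{inv}
\end{align}
The first line is the transformation law obtained conditionally in
\cite{SavII}. It now holds at every point of $\Pi^{cov}$.

From Eqs.~(\ref{Dirac})--(\ref{inv}) we conclude that {\em the constraints are
first class, and ${\cal C}$ is invariant under all of $\Diff(M)$}. This includes
diffeomorphisms that are not connected to the identity.

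\subsection{The Bergmann--Komar group}

An element of ${\cal BK}(M)$ acts as a diffeomorphism of $\LR(M)$ of the form
$g\mapsto f(g)^*g$, where $f(g)\in\Diff(M)$ is a smooth function of $g$. The
generators are $U_W=V_{W(g)}$, for metric-dependent vector fields $W(g)$.

The differential of $g\mapsto f(g)^*g$ sends $k$ to $f(g)^*(k+\Lie_{X(k)}g)$,
where the vector field $X(k)$ comes from the variation of $f$. On ${\cal C}$ the
momentum annihilates every $\Lie_Xg$, by Eq.~(\ref{VW}). The cotangent lift of
the transformation is therefore
\begin{equation}
(g,\pi)\mapsto\big(f(g)^*g,\ f(g)^*\pi\big)\qquad\mbox{on }{\cal C}.
\label{BKlift}
\end{equation}
By Section 3.2, this maps ${\cal C}$ to itself.

In the same way, $\delta U_W$ differs from the variation with $W$ held fixed by
the term $V_{\delta W}$, which vanishes on ${\cal C}$. By Eq.~(\ref{inv}), the
bracket of $U_W$ with each constraint then vanishes on ${\cal C}$. Hence
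{\em the whole Bergmann--Komar group preserves the constraints}. This answers the
first part of the question of \cite{SavII}. The representation is the one given
there; it is the canonical variables and the primary constraints that had to
change.

The second part concerns the Dirac algebra. In the correspondence of Bergmann
and Komar, $\HH_\perp[L]$ is associated with the normal deformation $W=L\,n(g)$.
Up to an overall sign convention, the bracket of ${\cal BK}(M)$ is
\[
[\![W_1,W_2]\!]=[W_1,W_2]-\delta_1W_2+\delta_2W_1,
\]
where $\delta_1$ and $\delta_2$ are the derivatives along $\Lie_{W_1}g$ and
$\Lie_{W_2}g$. Take $W_1=L_1n$ and $W_2=L_2n$, with $L_1$ and $L_2$ supported in
the interior of $M$. Equivariance gives $\delta_1n=[L_1n,n]=-n(L_1)\,n$, and
similarly for $\delta_2n$. Therefore
\[
[\![L_1n,L_2n]\!]=\big(L_1n(L_2)-L_2n(L_1)\big)n+L_2n(L_1)\,n-L_1n(L_2)\,n=0.
\]
But the last bracket in Eq.~(\ref{Dirac}) does not vanish identically. So
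{\em for an equivariant foliation, no representation of the Bergmann--Komar
algebra sends $L\,n$ to $\HH_\perp[L]$ for all $L$}. We make no claim about
embeddings of the Dirac algebra that are unrelated to normal deformations.

\section{Reduced state space}

Let ${\cal C}_h$ be the set of smooth paths in the constraint surface of the ADM
theory. By Eq.~(\ref{prod}),
\[
{\cal C}\simeq\Diff_0(M)\times{\cal C}_h\times{\cal V}.
\]
The primary constraints generate changes of $F$ and $\mu$, and we take the
quotient by all such changes. The remaining constraints act on ${\cal C}_h$
separately at each $t$. The reduced state space $\Pi_{red}$ is thus the set of
their orbits in ${\cal C}_h$, exactly as in the histories algorithm of
\cite{SA}. In particular, our choice of $\rho$ leaves no trace in it.

By Eqs.~(\ref{act}) and (\ref{BKlift}), both $\Diff(M)$ and ${\cal BK}(M)$ move
a path in ${\cal C}_h$ only by the spatial diffeomorphism $f_0$. When $f_0$ is
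isotopic to the identity, this motion is generated by $\HH_i$, and the point of
$\Pi_{red}$ is unchanged.

We define the action functional by
\begin{equation}
S=\int dt\,d^3x\,\big(\tilde\pi^{ij}\dot h_{ij}-N\HH_\perp\big),
\end{equation}
with $N$ given by Eq.~(\ref{lapse}). It is invariant under $\Diff(M)$ by
Eq.~(\ref{act}), so $\{V_W,S\}=0$. Its restriction to ${\cal C}$ is the
Liouville function $\int\tilde\pi^{ij}\dot h_{ij}$, and this restriction is
invariant under ${\cal BK}(M)$ by Eq.~(\ref{BKlift}).

A classical history is a point of ${\cal C}$ at which $S$ is stationary under
all variations in $\Pi^{cov}$ that fix $h$ at $t=0$ and $t=1$. The constraints
are imposed here, rather than obtained by varying a lapse and a shift. On
${\cal C}$ the term $\delta N\,\HH_\perp$ vanishes. The variations of $F$ and
$\mu$ therefore give no conditions. Those of $h$ and $\tilde\pi$ give the ADM
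evolution equations, with lapse $N$ and zero shift. Together with the
constraints, these are equivalent to $\Ric(\gamma)=0$, with $\tilde\pi^{ij}$
equal to the ADM momentum of $\gamma$ \cite{ADM}.

Conversely, a vacuum metric $g\in\LR(M)$ determines $(F,h,\mu)$ and the ADM
momentum. Equations (\ref{m1})--(\ref{m3}), with $\Phi=\varpi=0$, then determine
$\pi^{\mu\nu}$. Hence {\em the map $(g,\pi)\mapsto g$ is a bijection from the
classical histories to the vacuum metrics in $\LR(M)$}. This completes result
(III).

\section{Remarks on quantisation}

Our results are classical, but two of them bear on a quantum theory of
histories.

First, Eq.~(\ref{split}) is a global gauge fixing for $\Diff_0(M)$. Every orbit,
on or off shell, contains exactly one metric with zero shift and with
$\rho(N)\sqrt h$ independent of $t$. There are no Gribov copies, no geometry is
omitted, and the orbit space ${\cal R}\times{\cal V}$ is convex. The only
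remaining diffeomorphism freedom is a single copy of $\Diff(\Sigma)$.

Second, Eq.~(\ref{prod}) separates the two representation problems. The group
$\Diff_0(M)$ acts on one factor, while the constraint densities $\HH_\perp$ and
$\HH_i$ are defined on another. This suggests quantising the factors separately.
It does not remove the difficulty of defining the super-Hamiltonian as an
operator.

\section{Conclusions}

The equivariance condition was introduced in order to reconcile the canonical
constraints with spacetime diffeomorphisms. We found that it cannot hold on the
unrestricted space of metrics on $\mathbb R\times\Sigma$, and that it never
allows the three-metric, the lapse and the shift to serve as coordinates for the
four-metric.

Between two compact Cauchy surfaces, the programme can nevertheless be carried
out for all metrics. A single elliptic equation selects the foliation. Its
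solvability rests on a tilt estimate built from the geodesic flow, which also
yields $p$-harmonic time functions under the null convergence condition.

This foliation gives global canonical coordinates on the covariant history
space. The resulting constraints realise the Dirac algebra, reproduce all the
vacuum solutions, and are invariant under both the spacetime diffeomorphisms and
the Bergmann--Komar group.

\end{document}
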